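\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\SetKwInput{KwInput}{Input}
\SetKwFor{RepTimes}{repeat}{times}{end}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
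\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dd}{\mathsf{dist}_{\diamond}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sinc}{sinc}

\title{Learning fermionic linear optics in polynomial time:\\
subcubic queries with one ancilla, optimal queries with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries a polynomial-time algorithm needs to learn fermionic linear optics (FLO) on $n$ modes, to error $\eps$ in diamond distance. Christensen and Zhao gave efficient algorithms making $\Ot(n^4/\eps)$ queries with one ancillary mode, and $\Ot(n^3/\eps)$ queries with $n$ ancillary modes. He, Li, and Yang later showed that $\O(n^2/\eps)$ queries suffice, using a joint measurement on all queries for which we know of no efficient implementation. We give two polynomial-time algorithms. The first makes $\O(n^{5/2}/\eps)$ queries using only Fock inputs, Gaussian gates, and one ancillary mode. This answers a question of Christensen and Zhao, who asked for $\O(n^3/\eps)$ in that model, and it also improves their bound for number-conserving FLOs. The second makes the optimal $\O(n^2/\eps)$ queries, using non-Gaussian gates and a quantum memory of $\O(n^2\log n)$ qubits, independent of $\eps$. As a side result, we efficiently estimate the covariance matrix of any fermionic state to error $\eta$ in operator norm from $\O(n/\eta^2)$ copies.
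\end{abstract}

\tableofcontents

\section{Introduction}

Free fermions are among the few many-body systems that can be solved exactly. Their dynamics on $n$ modes acts on a space of dimension $2^n$, yet it is fixed by a single $2n\times2n$ orthogonal matrix. These unitaries appear as Bogoliubov transformations in physics and as matchgate circuits in computer science. Following \cite{CZ26}, we call them \emph{fermionic linear optics} (FLO). An FLO is \emph{passive} if it conserves particle number, and \emph{active} in general.

Because the description is short, an unknown FLO can be learned from polynomially many queries. Oszmaniec, Dangniam, Morales, and Zimbor\'as used $\Ot(n^5/\eps^2)$ of them~\cite{ODMZ22}. Christensen and Zhao reached Heisenberg scaling with $\Ot(n^4/\eps)$ queries, using Gaussian operations that respect parity superselection and a single ancillary mode~\cite{CZ26}. They asked whether $\O(n^3/\eps)$ is possible with one ancilla, and conjectured that the unrestricted query complexity is $\Theta(n^2/\eps)$. He, Li, and Yang then attained $\O(n^2/\eps)$ by representation theory, with a probe and a measurement that are entangled across all of the queries~\cite{HLY26}.

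The known efficient learners are therefore a factor of $n$ away from the optimum, and a factor of $n^2$ away if they have one ancilla. In this paper we close the first gap and reduce the second to $\sqrt n$.

\subsection{Main results}

The learner may apply the unknown unitary any number of times, with known operations in between. It has no access to the inverse or to a controlled version. As in \cite{CZ26}, error is measured by
\begin{equation}
\dd(U,V)\coloneqq\max_{\ket\psi}\sqrt{1-|\langle\psi|U^\dagger V\ket\psi|^2}.
\end{equation}
We state our results here for constant failure probability. Failure probability $\delta$ multiplies the number of queries or copies by $\O(\log(1/\delta))$.

\paragraph{Learning with one ancilla.} Our first result holds in exactly the model of the main theorem of \cite{CZ26}.

\begin{theorem}[One-ancilla FLO learner, Theorem~\ref{thm:one}]\label{thm:one_intro}
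An unknown $n$-mode FLO can be learned to diamond distance $\eps$ with $\O(n^{5/2}/\eps)$ queries and $\poly(n,1/\eps)$ classical time. Every experiment starts in a Fock state, applies $\O(n^{5/2}/\eps)$ elementary FLO gates, and measures occupation numbers. At most one ancillary mode is used.
\end{theorem}

This saves a factor of $n^{3/2}$ and a logarithm for active FLOs, and a factor of $\sqrt n$ for passive ones. It also beats the algorithm of \cite{CZ26} that uses $n$ ancillas, and the longest experiment is shorter by a factor of $\sqrt n$. As in that work, the ancilla only determines one sign, and it can be dropped if accuracy is required only on states of definite parity (Remark~\ref{rem:variants}).

\paragraph{Learning with optimal queries.} Given a quantum memory, we reach the conjectured complexity in polynomial time.

\begin{theorem}[Query-optimal FLO learner, Theorem~\ref{thm:opt}]\label{thm:opt_intro}
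An unknown $n$-mode FLO can be learned to diamond distance $\eps$ with $\O(n^2/\eps)$ queries and $\poly(n,1/\eps)$ quantum gates and classical time. The algorithm uses $n$ ancillary modes and $\O(n^2\log n)$ ancillary qubits.
\end{theorem}

Appendix~\ref{sec:lower} proves that $\Omega(n^2/\eps)$ queries are necessary for $\eps$ below an absolute constant, even for passive FLOs. Both of our algorithms conserve parity whenever the black box does. Table~\ref{tab:compare} compares them with earlier work.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
& Queries & Extra modes or qubits & Gaussian & Polynomial time\\
\midrule
\cite{CZ26} & $\Ot(n^4/\eps)$ & $1$ & yes & yes\\
\cite{CZ26}, passive only & $\O(n^3/\eps)$ & $1$ & yes & yes\\
\cite{CZ26}, Choi states & $\Ot(n^3/\eps)$ & $n$ & yes & yes\\
\cite{HLY26}, parallel & $\O(n^2/\eps)$ & $\Omega(n^3/\eps)$ & no & not known to us\\
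\midrule
Theorem~\ref{thm:one_intro} & $\O(n^{5/2}/\eps)$ & $1$ & yes & yes\\
Theorem~\ref{thm:opt_intro} & $\O(n^2/\eps)$ & $\O(n^2\log n)$ & no & yes\\
\bottomrule
\end{tabular}
\caption{Algorithms that learn an FLO in diamond distance with Heisenberg scaling.}\label{tab:compare}
\end{table}

\paragraph{Tomography of covariance matrices.} Theorem~\ref{thm:opt_intro} rests on a measurement that applies to all states, Gaussian or not.

\begin{theorem}[Covariance matrix tomography, Theorem~\ref{thm:cov}]\label{thm:cov_intro}
The covariance matrix of any $n$-mode state can be estimated to error $\eta$ in operator norm from $\O(n/\eta^2)$ copies, in $\poly(n,1/\eta)$ time. The copies interact one at a time with a register of $\O(n^2\log(2n/\eta))$ qubits.
\end{theorem}

The single-copy protocols of \cite{BMEL25,CZ26} use $\Ot(n^2/\eta^2)$ copies for this task.

\subsection{Technical overview}

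\paragraph{Primer on fermions.} Set $d\coloneqq2n$. The Majorana operators $\gamma_{2j-1}=a_j+a_j^\dagger$ and $\gamma_{2j}=-i(a_j-a_j^\dagger)$ satisfy $\gamma_p\gamma_q+\gamma_q\gamma_p=2\delta_{pq}\I$. Each $Q\in\Orth(d)$ defines an FLO $\Phi(Q)$, up to a global phase, through
\begin{equation}
\Phi(Q)^\dagger\gamma_p\Phi(Q)=\sum_qQ_{pq}\gamma_q.
\end{equation}
Up to phase, $\Phi(Q)\Phi(R)=\Phi(QR)$. The \emph{covariance matrix} of a state $\rho$ has entries $\Gamma_{pq}=-\frac i2\tr([\gamma_p,\gamma_q]\rho)$. It is real and skew-symmetric, has operator norm at most $1$, and transforms as $\Gamma\mapsto Q\Gamma Q^\T$. The Fock state $\ket b$, for $b\in\{0,1\}^n$, has covariance matrix
\begin{equation}
J(b)\coloneqq\bigoplus_{j=1}^n(-1)^{b_j}\omega,\qquad\omega\coloneqq\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
We write $J\coloneqq J(0^n)$ for the vacuum. The passive FLOs are those with $QJ=JQ$.

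\paragraph{Choosing the norm.} The bootstrap of Haah, Kothari, O'Donnell, and Tang~\cite{HKOT23} turns a constant-error learner of cost $m$ into a learner with error $\zeta$ and cost $\O(m/\zeta)$. Diamond distance $\eps$ follows from an error on $Q$ of either $\eps/n$ in operator norm or $\eps/\sqrt n$ in Frobenius norm. Christensen and Zhao use the operator norm, with $m$ at least $n^2$. We achieve $m=\O(n^2)$ in the Frobenius norm, which gives Theorem~\ref{thm:one_intro}, and $m=\O(n)$ in the operator norm, which gives Theorem~\ref{thm:opt_intro}.

\paragraph{Counting pairs.} Averaging classical shadows takes order $n^3$ experiments to reach constant Frobenius error. Inside the bootstrap, however, the unknown matrix is $e^A$ with $\|A\|_F=\O(1)$, and such an FLO creates only $\O(1)$ pairs of particles from the vacuum. To first order, the amplitude of the pair $(j,k)$ is linear in a $2\times2$ block of $A$. We add a known, random reference amplitude of size about $1/n$ to every pair. As in homodyne detection, the probability of seeing a pair then contains a term linear in $A$. All pairs are probed at once, while the total number of particles stays bounded. The resulting estimator of $A$ has variance $\O(n^2)$ in Frobenius norm.

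\paragraph{Getting close to the identity.} Counting pairs requires a good initial guess. We send in a random Gaussian state and correlate its covariance matrix with a shadow of the output. This estimates a linear map on matrices whose top eigenvector is $Q$, and $\Ot(n^2)$ queries give $\pm Q$ to constant error in operator norm. The Frobenius error may still be of order $\sqrt n$. With a stronger reference, each round of pair counting halves it using $\Ot(n^2)$ queries.

\paragraph{Measuring with pointers.} For Theorem~\ref{thm:cov_intro}, a register holds a Gaussian superposition of skew-symmetric matrices $G$ and applies $\Phi(e^G)$ to each of $N$ copies. The register picks up a momentum close to $N\Gamma/2$, which we then measure. The entries of $G$ are of size $1/\sqrt N$, so the copies are rotated by about $\sqrt{n/N}$ in operator norm. When $N$ is a large multiple of $n$, this can change each copy drastically in trace distance, but it barely changes its covariance matrix. We bound the moment generating function of the outcome by translating $G$ in an imaginary direction. Applying the measurement to Choi states gives Theorem~\ref{thm:opt_intro}.

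\subsection{Related work}

\paragraph{Comparison to \cite{CZ26}.} We take from Christensen and Zhao the model, the use of the bootstrap on the one-body matrix, the reduction to Choi states, and the use of one ancilla to fix a sign. Our base algorithms are different. Their one-ancilla algorithm learns the image of the vacuum and then learns a passive remainder column by column. Ours learns all of $Q$ at once and exploits the fact that the bootstrap only presents matrices near the identity.

\paragraph{Comparison to \cite{HLY26}.} The bound $\O(n^2/\eps)$, without regard to running time, is due to He, Li, and Yang. A version of their paper with Scully and Zhou describes the protocol as query-optimal~\cite{HLSZY26}, so we claim no priority for the lower bound. Their queries are parallel, which ours are not. In exchange, each query acts on its own $n$ modes, and all outputs undergo one covariant measurement. Fourier transforms over unitary groups~\cite{QFT26} may help to implement such measurements, but any parallel implementation holds $\Omega(n^3/\eps)$ modes. What Theorem~\ref{thm:opt_intro} adds is polynomial running time with a memory that does not grow with $1/\eps$.

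\paragraph{Learning Gaussian states.} The optimal copy complexity in trace distance is $\Theta(n^2/\eps^2)$~\cite{WW25,CFG26}. West, Visnevskyi, Grinko, and Larocca implement the optimal measurement for pure states efficiently, by a sequence of weak measurements~\cite{WVGL26}. Rubin determines the cost of estimating the covariance matrix of any state in Frobenius norm from blocks of copies~\cite{Rub26}. These guarantees do not control the operator norm with $\O(n)$ copies, which is what Theorem~\ref{thm:opt_intro} needs. Estimators whose noise shrinks with the occupation numbers appear in \cite{Low22,CZ26,Rub26}, and our pair-counting estimator shares that feature.

\paragraph{Weak joint measurements.} Measuring noncommuting observables with Gaussian pointers goes back to Arthurs and Kelly~\cite{AK65}. Reading many expectation values from a phase gradient is the idea behind \cite{Jor05,HWM22,ACGN23}, where the last two use a state-preparation unitary and its inverse. Weak measurements on many copies are also a tool in shadow tomography~\cite{AR19,Sin25,OM26}. A direct reduction to shadow tomography would list exponentially many observables, one for each pair of vectors in a net. Our analysis controls all of them with $\O(n^2)$ pointers.

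\subsection{Discussion}

We have shown that FLOs can be learned in polynomial time with the optimal number of queries, and within a factor of $\sqrt n$ of the optimum with Gaussian operations and one ancilla. We do not achieve optimal queries and one ancilla at the same time. Our constants are large, and we have not tried to reduce them. We leave three questions open.
\begin{itemize}
\item Is $n^{5/2}/\eps$ optimal for Gaussian protocols, or for protocols with $\O(1)$ ancillas? The only lower bound we have is $\Omega(n^2/\eps)$.
\item How much quantum memory is needed to attain $\O(n^2/\eps)$ queries?
\item Does pair counting have an analogue that uses only passive gates?
\end{itemize}

\section{Background}

\subsection{Notation}

The real skew-symmetric $d\times d$ matrices form the space $\so(d)$, and $\ip XY\coloneqq\tr(X^\T Y)$. We write $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_1$ for the operator, Frobenius, and trace norms. The symbol $\|\cdot\|_\bullet$ stands for either of the first two. The Hamming weight of $b$ is $|b|$. Throughout, $\eps,\eta,\zeta\in(0,1)$ and $\delta\in(0,\frac12]$. Running times count gates and real arithmetic operations.

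\subsection{Linear algebra}

Let $\pol(X)$ be an orthogonal factor in the polar decomposition of a real square matrix $X$.

\begin{claim}\label{claim:la}
The following hold in both norms.
\begin{enumerate}
\item $\|e^A-e^B\|_\bullet\le\|A-B\|_\bullet$ for $A,B\in\so(d)$.
\item Every $W\in\SO(d)$ has a logarithm $\log W\in\so(d)$ with $\|\log W\|_\bullet\le\frac\pi2\|W-\I\|_\bullet$.
\item $\|\pol(X)-Q\|_\bullet\le2\|X-Q\|_\bullet$ for $Q\in\Orth(d)$.
\item If $Q,R\in\Orth(d)$ and $\|Q-R\|_\bullet<2$, then $\det Q=\det R$.
\end{enumerate}
\end{claim}

\begin{proof}
For the first item, write $e^A-e^B=\int_0^1e^{yA}(A-B)e^{(1-y)B}dy$. For the second, choose the rotation angles of $W$ in $[-\pi,\pi]$ and use $|\theta|\le\frac\pi2|e^{i\theta}-1|$. The third holds because $\pol(X)$ is a nearest orthogonal matrix to $X$ in both norms. For the fourth, an orthogonal matrix of determinant $-1$ has the eigenvalue $-1$.
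\end{proof}

\subsection{Concentration inequalities}

The first statement is a special case of the matrix Bernstein inequality.

\begin{proposition}[{\cite[Theorem 1.6]{Tro12}}]\label{prop:bern}
Let $\overline X$ be the mean of $N$ independent copies of a random $k\times k$ matrix $X$ with $\|X\|\le b$. For $0<\tau\le b$, we have $\Pr(\|\overline X-\E X\|\ge\tau)\le2k\,e^{-N\tau^2/(4b^2)}$.
\end{proposition}

\begin{claim}\label{claim:gauss}
Let $G\in\so(d)$ have independent $\mathcal N(0,\sigma^2)$ entries above the diagonal. For $\lambda\ge0$, we have $\E e^{\lambda\|G\|}\le\exp(4\lambda\sigma\sqrt n+\lambda^2\sigma^2/2)$.
\end{claim}

\begin{proof}
The matrix $G$ is distributed as $(X-X^\T)/\sqrt2$, where all entries of $X$ are independent $\mathcal N(0,\sigma^2)$. Since $\E\|X\|\le2\sigma\sqrt d$~\cite[Theorem 7.3.1]{Ver18}, we get $\E\|G\|\le4\sigma\sqrt n$. The singular values of a skew-symmetric matrix come in pairs, so $\|G\|^2\le\sum_{p<q}G_{pq}^2$. Thus $\|G\|$ is a $1$-Lipschitz function of the independent entries. Any such function $F$ obeys $\E e^{\lambda(F-\E F)}\le e^{\lambda^2\sigma^2/2}$~\cite[Theorem 5.5]{BLM13}.
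\end{proof}

We also use the standard median trick in a normed space.

\begin{claim}\label{claim:median}
Suppose an estimator has error at most a known $\xi$ with probability at least $\frac9{10}$. From $\O(\log(1/\delta))$ independent runs, one can select an output with error at most $3\xi$, except with probability $\delta$.
\end{claim}

\begin{proof}
By Hoeffding's inequality, more than half of the outputs have error at most $\xi$, except with probability $\delta$. Select an output that is within $2\xi$ of more than half of the outputs. Every accurate output qualifies, and every qualifying output is within $2\xi$ of an accurate one.
\end{proof}

\subsection{Fermions}\label{sec:fermions}

See \cite{Bra05} for the standard facts below. For $A\in\so(d)$, define the Hermitian operator $H(A)\coloneqq-\frac i4\sum_{p,q}A_{pq}\gamma_p\gamma_q$. It satisfies
\begin{equation}\label{eq:H}
e^{iH(A)}=\Phi(e^A),\qquad\tr(\rho H(A))=\tfrac14\ip A\Gamma,\qquad\|H(A)\|=\tfrac14\|A\|_1.
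\end{equation}
We need the stability bound of \cite{ODMZ22} in trace-norm form.

\begin{claim}\label{claim:stab}
For $Q,V\in\SO(d)$,
\begin{equation}
\dd(\Phi(V),\Phi(Q))\le\tfrac14\|V-Q\|_1\le\tfrac12\min\{n\|V-Q\|,\ \sqrt n\,\|V-Q\|_F\}.
\end{equation}
\end{claim}

\begin{proof}
Let $\theta_1,\ldots,\theta_n\in[-\pi,\pi]$ be the rotation angles of $V^\T Q$. In suitable modes, $\Phi(V^\T Q)=\prod_j\exp(i\theta_j(\I-2a_j^\dagger a_j)/2)$. The $j$th factor is within $|\sin(\theta_j/2)|$ of the identity in diamond distance. Apply the triangle inequality and $\|V-Q\|_1=4\sum_j|\sin(\theta_j/2)|$.
\end{proof}

\paragraph{Gaussian states.} Every $\Gamma\in\so(d)$ with $\|\Gamma\|\le1$ can be written as $R(\bigoplus_j\lambda_j\omega)R^\T$ with $R\in\SO(d)$ and $\lambda_j\in[-1,1]$. To prepare the Gaussian state with this covariance matrix, draw independent bits with $\E(-1)^{b_j}=\lambda_j$ and apply $\Phi(R)$ to $\ket b$. Write $X_{[jk]}$ for the $2\times2$ block of a matrix $X$ that belongs to modes $j$ and $k$. By Wick's theorem, the measured occupation numbers of a Gaussian state obey, for $j\ne k$,
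\begin{equation}\label{eq:wick}
\E|b|=\tfrac14(d-\ip J\Gamma),\qquad
\Cov(b_j,b_k)=-\tfrac14\det\Gamma_{[jk]}=-\tfrac18\ip{(J\Gamma J^\T)_{[jk]}}{\Gamma_{[jk]}}.
\end{equation}

\paragraph{Physical operations.} Any FLO can be compiled efficiently into $\O(n^2)$ elementary gates~\cite[Claim 2.8]{CZ26}, and $\Phi(R)$ conserves parity when $\det R=1$. To \emph{measure in the basis $R$} means to apply $\Phi(R)$ and read out all occupation numbers. If $\det R=-1$, we negate the first row of $R$ and flip the first outcome bit, which simulates this measurement while conserving parity.

One query on the vacuum reveals $\det Q$ as the parity of the output. If $\det Q=-1$, then the black box itself changes parity. In that case we follow each query by the known reflection $\gamma_1$, and undo this in the final answer. \emph{From now on we assume that $Q\in\SO(d)$.}

\paragraph{Random bases.} Let $R$ be Haar random in $\Orth(d)$ and set $K\coloneqq R^\T JR$. The law of $K$ is invariant under conjugation by signed permutations, and $\|K\|_F^2=d$. Hence its entries above the diagonal are uncorrelated and have variance $1/(d-1)$. It follows that, for every real matrix $M$,
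\begin{equation}\label{eq:twirl}
\E[KMK^\T]=\frac{\tr(M)\,\I-M^\T}{d-1}.
\end{equation}

\begin{proposition}[{Fermionic shadows~\cite{ZRM21,WHLB23}}]\label{prop:shadow}
Measure a state with covariance matrix $\Gamma$ in a Haar-random basis $R\in\Orth(d)$, obtaining $b$. The shadow $\widehat\Gamma\coloneqq(d-1)R^\T J(b)R$ has mean $\Gamma$.
\end{proposition}

\section{Tomography of covariance matrices}\label{sec:cov}

We first analyze an ideal measurement with continuous pointers, and then show that a small circuit reproduces it. Let $\ket\psi$ be a purification of the unknown state and let $\Gamma$ be its covariance matrix. No operation will touch the purifying system.

\subsection{The pointer measurement}

Identify $\so(d)$ with $\R^\nu$, where $\nu\coloneqq n(2n-1)$, through the entries above the diagonal. The dot product on $\R^\nu$ is $G\cdot P=\frac12\ip GP$.

\begin{definition}
The \emph{pointer measurement} on $N$ copies of $\ket\psi$ is the following procedure.
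\begin{enumerate}
\item Prepare a register $L^2(\R^\nu)$ in the state $f(G)\coloneqq(N/2\pi)^{\nu/4}e^{-N\,G\cdot G/4}$.
\item Controlled on $G$, apply $e^{iH(G)}$ to each copy. The joint wavefunction becomes
\begin{equation}
\Psi(G)\coloneqq f(G)\,\chi(G),\qquad\chi(G)\coloneqq\big(e^{iH(G)}\ket\psi\big)^{\otimes N}.
\end{equation}
\item Measure the momentum $P\in\so(d)$ of the register, and output $\widehat\Gamma\coloneqq2P/N$.
\end{enumerate}
The outcome $P$ has density $\|\widehat\Psi(P)\|^2$, where $\widehat\Psi(P)\coloneqq(2\pi)^{-\nu/2}\int e^{-iP\cdot G}\Psi(G)\,dG$.
\end{definition}

The next lemma shows that every matrix element of the error is subgaussian, up to a bias of order $\sqrt{n/N}$.

\begin{lemma}\label{lem:mgf}
For all unit vectors $u,v\in\R^d$ and all $t\in[0,1]$,
\begin{equation}
\E\exp\big(Nt\,u^\T(\widehat\Gamma-\Gamma)v\big)\le\exp\big(4t\sqrt{nN}+2Nt^2\big).
\end{equation}
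\end{lemma}

\begin{proof}
Let $M\coloneqq t(uv^\T-vu^\T)$. Then $M\cdot M\le t^2$, and $X\cdot M=t\,u^\T Xv$ for every $X\in\so(d)$. By \eqref{eq:H}, $h\coloneqq\|H(M)\|\le t/2$.

The function $\Psi$ extends to an entire function on $\mathbb C^\nu$. It has Gaussian decay when the imaginary part of its argument stays bounded, because $\|e^{iH(G)+H(G')}\|\le e^{\|H(G')\|}$ for real $G,G'$. Shifting the contour therefore shows that $G\mapsto\Psi(G-iM)$ has Fourier transform $e^{P\cdot M}\widehat\Psi(P)$. Also $|f(G-iM)|^2=e^{N\,M\cdot M/2}f(G)^2$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\E e^{Nt\,u^\T\widehat\Gamma v}=\E e^{2P\cdot M}=\int\|\Psi(G-iM)\|^2\,dG
\le e^{Nt^2/2}\,\E_G\big\|e^{iH(G)+H(M)}\ket\psi\big\|^{2N}.
\end{equation}
Here $G$ has density $f^2$, so its coordinates are independent $\mathcal N(0,1/N)$.

Next we expand in $H(M)$, treating $H(G)$ exactly. The Dyson series gives
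\begin{equation}
e^{iH(G)+H(M)}=e^{iH(G)}(\I+B+C),\qquad B\coloneqq\int_0^1e^{-iyH(G)}H(M)e^{iyH(G)}\,dy,
\end{equation}
where $B$ is Hermitian, $\|B\|\le h$, and $\|C\|\le e^h-1-h$. Hence
\begin{equation}
\big\|e^{iH(G)+H(M)}\ket\psi\big\|^2\le1+2\langle\psi|B\ket\psi+2(e^h-1-h)+(e^h-1)^2.
\end{equation}
The last two terms sum to $e^{2h}-1-2h\le t^2$. The state $e^{iyH(G)}\ket\psi$ has covariance matrix $e^{yG}\Gamma e^{-yG}$, which is within $2y\|G\|$ of $\Gamma$ in operator norm. So by \eqref{eq:H},
\begin{equation}
2\langle\psi|B\ket\psi=t\int_0^1u^\T e^{yG}\Gamma e^{-yG}v\,dy\le t\,u^\T\Gamma v+t\|G\|.
\end{equation}
Insert these bounds into \eqref{eq:planch} and use $1+x\le e^x$ to get
\begin{equation}
\E\exp\big(Nt\,u^\T(\widehat\Gamma-\Gamma)v\big)\le e^{3Nt^2/2}\,\E_Ge^{Nt\|G\|}.
\end{equation}
Claim~\ref{claim:gauss} with $\lambda=Nt$ and $\sigma^2=1/N$ finishes the proof.
\end{proof}

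\begin{proposition}\label{prop:ideal}
If $N\ge128(9n+\log(1/\delta))/\eta^2$, then $\Pr(\|\widehat\Gamma-\Gamma\|>\eta)\le\delta$.
\end{proposition}

\begin{proof}
The assumption implies $4\sqrt{n/N}\le\eta/4$. Apply Markov's inequality to Lemma~\ref{lem:mgf} with $t=\eta/16$:
\begin{equation}
\Pr\big(u^\T(\widehat\Gamma-\Gamma)v\ge\eta/2\big)\le e^{-Nt\eta/4+2Nt^2}=e^{-N\eta^2/128}.
\end{equation}
The unit sphere of $\R^d$ has a $\frac14$-net with at most $9^d$ points, and $\|X\|\le2\max u^\T Xv$ with $u,v$ ranging over the net~\cite[Chapter 4]{Ver18}. Take a union bound over the $9^{4n}\le e^{9n}$ pairs.
\end{proof}

\subsection{An efficient circuit}

\begin{theorem}[Theorem~\ref{thm:cov_intro}]\label{thm:cov}
Let $N\coloneqq\lceil128(9n+3)/\eta^2\rceil$. There is a circuit with $\poly(n,1/\eta)$ gates and $\O(n^2\log(2n/\eta))$ ancillary qubits that consumes $N$ copies of any $n$-mode state, one at a time, and outputs $\widehat\Gamma$ with $\|\widehat\Gamma-\Gamma\|\le\eta$ with probability at least $\frac9{10}$. Every gate conserves fermionic parity.
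\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ideal}, the ideal measurement fails with probability at most $e^{-3}<\frac1{20}$. We discretize the state, describe the readout, and then count gates.

\emph{Discretization.} Let $\kappa$ be the least power of two with $\kappa\ge1000\nu N$, and cut $[-1,1]$ into $\kappa$ equal cells. Write $f=\phi^{\otimes\nu}$. Let $\phi_\kappa$ be the step function obtained by sampling $\phi$ at the cell centers, setting it to zero outside $[-1,1]$, and normalizing. We have $|\phi'|\le N$, and $\phi^2$ has mass at most $2e^{-N/2}$ outside $[-1,1]$. Normalizing at most doubles the error, so $\|\phi-\phi_\kappa\|_{L^2}\le3(N/\kappa+e^{-N/4})$.

Set $\Psi_\kappa(G)\coloneqq\phi_\kappa^{\otimes\nu}(G)\,\chi(g)$, where $g$ is the center of the product cell containing $G$. Within a cell, $\|\chi(G)-\chi(g)\|\le N\|H(G-g)\|\le N\nu/(2\kappa)$. Therefore
\begin{equation}
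\|\Psi-\Psi_\kappa\|_{L^2}\le3\nu\big(N/\kappa+e^{-N/4}\big)+\frac{N\nu}{2\kappa}\le\frac1{100}.
\end{equation}
Replacing $\Psi$ by $\Psi_\kappa$ thus changes the law of $P$ by at most $\frac1{100}$ in total variation.

\emph{Readout.} The step function $\Psi_\kappa$ corresponds to the finite state $\sum_g\ket g\ket{\psi_g}$, where $\ket{\psi_g}\coloneqq(2/\kappa)^{\nu/2}\Psi_\kappa(g)$. With $\sinc x\coloneqq(\sin x)/x$, its momentum density is
\begin{equation}
w(P)\prod_{p<q}\sinc^2(P_{pq}/\kappa),\qquad w(P)\coloneqq(\pi\kappa)^{-\nu}\Big\|\sum_ge^{-iP\cdot g}\ket{\psi_g}\Big\|^2.
\end{equation}
The function $w$ has period $\pi\kappa$ in each coordinate, and $\sum_{k\in\mathbb Z}\sinc^2(x+\pi k)=1$. So $P$ modulo $\pi\kappa$ has density exactly $w$.

To sample from $w$, draw $P_0$ uniformly from $[0,\pi)^\nu$ and measure in the orthonormal basis
\begin{equation}
\kappa^{-\nu/2}\sum_ge^{iP\cdot g}\ket g,\qquad P\in(P_0+\pi\mathbb Z^\nu)\cap[-\pi\kappa/2,\pi\kappa/2)^\nu.
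\end{equation}
This takes phase gates and one quantum Fourier transform per coordinate. A successful outcome has $|P_{pq}|\le N(1+\eta)/2<\pi\kappa/2$, so reduction modulo $\pi\kappa$ does not alter it.

\emph{Gates.} The register has $\nu\log_2\kappa$ qubits. Its initial state is a product of $\nu$ states of dimension $\kappa=\poly(n,1/\eta)$, each of which can be prepared with $\O(\kappa)$ gates. In binary, each coordinate of $g$ is the operator $\sum_{k=1}^{\log_2\kappa}2^{-k}\sigma_z^{(k)}$. The coupling is therefore generated by a combination of terms $\sigma_z\otimes i\gamma_p\gamma_q$ of total weight at most $\nu/2$. Each term conserves parity. A first-order product formula with $\O(N\nu^2)$ steps implements the coupling to error $\frac1{100N}$ per copy. A copy can be discarded after its interaction, since only the register is measured. In total, the failure probability is at most $\frac1{20}+\frac2{100}<\frac1{10}$.
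\end{proof}

\section{The bootstrap framework}

The bootstrap is due to \cite{HKOT23} and was adapted to FLOs in \cite{CZ26}. We need a version that allows the Frobenius norm and only requires the base algorithm to work near the identity, so we include the proof.

\begin{definition}\label{def:base}
A \emph{base algorithm} for $\|\cdot\|_\bullet$, with radius $r\in(0,1]$ and cost $m$, has the following guarantee. For every $A\in\so(d)$ with $\|A\|_\bullet\le r$, it makes $m$ queries to $\Phi(e^A)$ and outputs $\widehat A\in\so(d)$ such that $\|\widehat A-A\|_\bullet\le r/12$ with probability at least $\frac9{10}$.
\end{definition}

\begin{algorithm}[ht]
\caption{Bootstrapping in either norm: $\mathsf{Bootstrap}(\mathcal A;V_0,\zeta,\delta)$}\label{alg:boot}
\KwInput{Queries to $\Phi(Q)$, a base algorithm $\mathcal A$ with radius $r$, and $V_0\in\SO(d)$ with $\|V_0-Q\|_\bullet\le r/2$.}
$T\gets\lceil\log_2(1/\zeta)\rceil$\;
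\For{$t=0,\ldots,T-1$}{
Run $\mathcal A$ on $(\Phi(V_t^\T)\Phi(Q))^{2^t}$, amplified by Claim~\ref{claim:median} to failure probability $\delta2^{t-T}$, and call the result $\widehat A_t$\;
$V_{t+1}\gets V_t\exp(2^{-t}\widehat A_t)$\;
}
\Return{$V_T$}
\end{algorithm}

\begin{proposition}\label{prop:boot}
Algorithm~\ref{alg:boot} makes $\O(m\log(1/\delta)/\zeta)$ queries, and $\|V_T-Q\|_\bullet\le\zeta$ with probability at least $1-\delta$.
\end{proposition}

\begin{proof}
We show by induction that $\|V_t-Q\|_\bullet\le r2^{-t-1}$ as long as no round fails. Let $A_t\coloneqq\log(V_t^\T Q)$. Claim~\ref{claim:la} gives $\|2^tA_t\|_\bullet\le r$, and round $t$ queries $\Phi(e^{2^tA_t})$. Hence $\|\widehat A_t-2^tA_t\|_\bullet\le r/4$ unless the round fails, and
\begin{equation}
\|V_{t+1}-Q\|_\bullet=\|\exp(2^{-t}\widehat A_t)-\exp(A_t)\|_\bullet\le r2^{-t-2}.
\end{equation}
The failure probabilities sum to at most $\delta$. The number of queries is $\sum_{t<T}2^tm\cdot\O(\log(1/\delta)+T-t)=\O(2^Tm\log(1/\delta))$.
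\end{proof}

\section{Query-optimal FLO algorithm}

Following \cite[Appendix B]{CZ26}, append $n$ modes and prepare the pure Gaussian state with the covariance matrix on the left below. Applying $\Phi(W)$ to the system, for $W\in\SO(d)$, produces the Choi state:
\begin{equation}\label{eq:choi}
\begin{pmatrix}0&\I\\-\I&0\end{pmatrix}\longmapsto\begin{pmatrix}0&W\\-W^\T&0\end{pmatrix}.
\end{equation}

\begin{theorem}[Theorem~\ref{thm:opt_intro}]\label{thm:opt}
There is an algorithm that makes $\O(n^2\log(1/\delta)/\eps)$ queries and outputs $V$ with $\dd(\Phi(V),\Phi(Q))\le\eps$, with probability at least $1-\delta$. It uses $n$ ancillary modes, $\O(n^2\log(2n))$ ancillary qubits, and $\poly(n,1/\eps,\log(1/\delta))$ gates and classical time.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:cov} with $\eta=\frac1{48}$ to the $2n$-mode state in \eqref{eq:choi}, and keep the upper right block. With $\O(n)$ queries to $\Phi(W)$, this gives $\widehat W$ such that $\|\widehat W-W\|\le\frac1{48}$ with probability at least $\frac9{10}$.

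First take $W=Q$, amplify to failure probability $\delta/2$, and set $V_0\coloneqq\pol(\widehat W)$. By Claims~\ref{claim:la} and~\ref{claim:median}, $\|V_0-Q\|\le\frac18$ and $V_0\in\SO(d)$.

Now let $W=e^A$ with $\|A\|\le r\coloneqq\frac12$, and set $\widehat A\coloneqq\frac12(\widehat W-\widehat W^\T)$. Since $|\sin\theta-\theta|\le|\theta|^3/6$, we have $\|\frac12(W-W^\T)-A\|\le\frac1{48}$. Therefore $\|\widehat A-A\|\le\frac1{24}=r/12$. This is a base algorithm for the operator norm with cost $\O(n)$.

Run Algorithm~\ref{alg:boot} with $\zeta=\eps/n$ and failure probability $\delta/2$. Proposition~\ref{prop:boot} gives the query count, and Claim~\ref{claim:stab} gives the error. Each query is accompanied by $\O(n^2)$ FLO gates. All calls to Theorem~\ref{thm:cov} have constant $\eta$ and reuse the same register.
\end{proof}

\section{One-ancilla FLO algorithm}

We now restrict to Gaussian operations. We assume $n\ge2$, since for $n=1$ Theorem~\ref{thm:one} is already the main theorem of \cite{CZ26}. Throughout this section, $r\coloneqq\frac1{400}$.

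\subsection{A coarse estimate}

Draw $K$ as in \eqref{eq:twirl}, prepare the Gaussian state with covariance matrix $K$, apply $\Phi(Q)$, and take a shadow $\widehat\Gamma$ in an independent basis. We call the linear map $M\mapsto\widehat\Gamma MK^\T$ on $\R^{d\times d}$ a \emph{sample map}. Because $\widehat\Gamma/(d-1)$ and $K$ are both skew-symmetric and orthogonal, this map is self-adjoint and has norm $d-1$ with respect to $\ip\cdot\cdot$. By Proposition~\ref{prop:shadow} and \eqref{eq:twirl}, its mean is
\begin{equation}\label{eq:T}
\mathcal T(M)=Q\,\E[KQ^\T MK^\T]=\frac{\ip QM\,Q-QM^\T Q}{d-1}.
\end{equation}
Thus $\mathcal T(Q)=Q$, while $\mathcal T$ has norm $\frac1{d-1}\le\frac13$ on the orthogonal complement of $Q$.

\begin{algorithm}[ht]
\caption{Learning to constant error: $\mathsf{CoarseTomo}(\Phi(Q),\delta)$}\label{alg:coarse}
$\tau\gets(r/336)^2$ and $N\gets\lceil4d^2\log(6d^2/\delta)/\tau^2\rceil$\;
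Let $\mathcal T_1$ and $\mathcal T_2$ be independent averages of $N$ sample maps each\;
Let $M_0$ be a top eigenvector of $\mathcal T_1$, scaled so that $\|M_0\|_F^2=d$\;
$M_1\gets\pol(M_0)$ and $M_2\gets\pol(\mathcal T_2(M_1))$\;
\RepTimes{$\O(\log(1/\delta))$}{
With one ancillary mode, prepare a pure Gaussian state in which $-i\gamma_1\gamma_{d+1}=1$\;
Apply $\Phi(M_2^\T)\Phi(Q)$ to the system and measure $-i\gamma_1\gamma_{d+1}$\;
}
\Return{$M_2$ times the majority outcome}
\end{algorithm}

\begin{lemma}\label{lem:coarse}
Algorithm~\ref{alg:coarse} makes $\O(n^2\log(n/\delta))$ queries. With probability at least $1-\delta$, its output $V_0$ lies in $\SO(d)$ and obeys $\|V_0-Q\|\le r/8$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bern} in dimension $d^2$, we have $\|\mathcal T_1-\mathcal T\|\le\tau$ except with probability $\delta/3$. In that case $\ip{M_0}{\mathcal T(M_0)}\ge(1-2\tau)d$. Setting $\alpha\coloneqq\ip{M_0}Q/d$, the spectral gap gives $1-2\tau\le\alpha^2+\frac13(1-\alpha^2)$, so $1-\alpha^2\le3\tau$. Let $z$ be the sign of $\alpha$. Then
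\begin{equation}
\|M_0-zQ\|_F^2=2d(1-|\alpha|)\le6\tau d.
\end{equation}
By Claim~\ref{claim:la}, $F\coloneqq M_1-zQ$ obeys $\|F\|_F^2\le24\tau d$. Since $M_1$ and $zQ$ are orthogonal matrices, $|\ip QF|=\frac12\|F\|_F^2\le12\tau d$.

One application of $\mathcal T$ turns this into an operator-norm bound. By \eqref{eq:T} and $d\ge4$,
\begin{equation}
\|\mathcal T(M_1)-zQ\|=\|\mathcal T(F)\|\le\frac{12\tau d+\sqrt{24\tau d}}{d-1}\le16\tau+4\sqrt\tau.
\end{equation}
Given $M_1$, the matrix $\mathcal T_2(M_1)$ is an average of independent matrices of operator norm $d-1$. By Proposition~\ref{prop:bern} it is within $\tau$ of $\mathcal T(M_1)$, except with probability $\delta/3$. Hence $\|M_2-zQ\|\le34\tau+8\sqrt\tau\le42\sqrt\tau=r/8$. As $d$ is even, both $zQ$ and $M_2$ lie in $\SO(d)$.

Each measurement in the loop has mean $(M_2^\T Q)_{11}$, which is within $r/8$ of $z$. By Hoeffding's inequality, the majority outcome is $z$ except with probability $\delta/3$.
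\end{proof}

\subsection{Counting pairs}

Suppose we can query $\Phi(e^A)$, and we know a number $\ell$ such that
\begin{equation}\label{eq:promise}
\|A\|\le r,\qquad\|A\|_F\le\ell,\qquad r\le\ell\le r\sqrt d.
\end{equation}
Our goal is to estimate $A$ to a small fraction of $\ell$ in Frobenius norm, using $\O(n^2)$ queries.

For a real matrix $X$, let $X^-\coloneqq\frac12(X-JXJ^\T)$ be the part that anticommutes with $J$. This operation projects every $2\times2$ block orthogonally onto the span of the Pauli matrices $\sigma_z$ and $\sigma_x$. For a covariance matrix, it extracts the pairing amplitudes. If $X$ is skew-symmetric, then the diagonal blocks of $X^-$ vanish.

The reference amplitudes must be spread evenly over all pairs and have bounded operator norm. We use the usual doubling construction for skew-Hadamard matrices:
\begin{equation}
S_1\coloneqq(0),\qquad S_{2k}\coloneqq\begin{pmatrix}S_k&S_k+\I\\S_k-\I&-S_k\end{pmatrix}.
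\end{equation}
By induction, $S_k$ is skew-symmetric, has off-diagonal entries $\pm1$, and satisfies $S_k^2=-(k-1)\I$. Let $S$ be the leading $n\times n$ submatrix of $S_k$, where $k$ is the power of two in $[n,2n)$. Then $\|S\|\le\sqrt d$. For independent uniform angles $\varphi_1,\ldots,\varphi_n$, define the \emph{reference matrix} $L\in\so(d)$ by
\begin{equation}\label{eq:L}
L_{[jk]}\coloneqq\frac{S_{jk}}{\sqrt d}\big(\cos(\varphi_j+\varphi_k)\,\sigma_z+\sin(\varphi_j+\varphi_k)\,\sigma_x\big).
\end{equation}

\begin{claim}\label{claim:L}
We have $LJ=-JL$, $\|L\|\le1$, and $\|L_{[jk]}\|_F^2=1/n$ for $j\ne k$. The matrices $L$ and $-L$ have the same law. For every fixed real matrix $M$,
\begin{equation}\label{eq:Lcov}
\E[\ip ML\,L]=\frac1{2n}(M-M^\T)^-.
\end{equation}
\end{claim}

\begin{proof}
The anticommutation and the block norms can be read off \eqref{eq:L}. The matrix $L$ is $S\otimes\sigma_z/\sqrt d$ conjugated by the direct sum of the plane rotations by $\varphi_j$, so $\|L\|\le1$. Adding $\pi/2$ to every angle negates $L$.

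For \eqref{eq:Lcov}, set $M'\coloneqq(M-M^\T)^-$, so that $\ip ML=\sum_{j<k}\ip{M'_{[jk]}}{L_{[jk]}}$. Blocks of $L$ that belong to different unordered pairs are uncorrelated. Each block is uniform on a circle of squared radius $1/n$ in the plane spanned by $\sigma_z$ and $\sigma_x$, so its covariance on that plane is $\frac1{2n}$ times the identity. Thus $\E[\ip ML\,L_{[jk]}]=\frac1{2n}M'_{[jk]}$.
\end{proof}

Set
\begin{equation}
s\coloneqq\ell/\sqrt n,\qquad c\coloneqq\sqrt{1-s^2},\qquad\beta\coloneqq\frac{n-1}{2n-1}.
\end{equation}
By \eqref{eq:promise} and $n\ge2$, we have $c^2\ge\frac12$ and $\beta\ge\frac13$. Since $L$ anticommutes with $J$, we have $(cJ+sL)^\T(cJ+sL)=c^2\I+s^2L^\T L\preceq\I$. So $cJ+sL$ is the covariance matrix of a Gaussian state, which we prepare from a random Fock state as in Section~\ref{sec:fermions}.

\begin{algorithm}[ht]
\caption{One sample of the pair-counting estimator: $\mathsf{PairSample}(\Phi(e^A),\ell)$}\label{alg:pair}
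Draw a Haar-random $R\in\Orth(d)$ and an independent reference matrix $L$\;
Prepare the Gaussian state with covariance matrix $R^\T(cJ+sL)R$\;
Apply $\Phi(e^A)$ and measure in the basis $R$, obtaining $b\in\{0,1\}^n$\;
Repeat the last two steps independently, with the same $R$ and $L$, obtaining $b'$\;
Set $x\gets b-b'$ and define $Y$ by $Y_{[jk]}\gets x_jx_kL_{[jk]}$\;
\Return{$\widehat A\gets\frac{2n}{\beta cs}\,R^\T YJ^\T R$}
\end{algorithm}

The output lies in $\so(d)$, because $Y$ is skew-symmetric and anticommutes with $J$. For the analysis, let $B\coloneqq RAR^\T$, $W\coloneqq e^B$, and $J'\coloneqq WJW^\T$. Given $R$ and $L$, the state that we read out is Gaussian with covariance matrix $\Gamma$, where
\begin{equation}\label{eq:out}
\Gamma=cJ'+sWLW^\T,\qquad\|W-\I\|\le r,\qquad\|J'-J\|_F\le2\ell.
\end{equation}

\begin{lemma}[Bias]\label{lem:bias}
Under \eqref{eq:promise}, $\|\E\widehat A-A\|_F\le12r\ell$.
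\end{lemma}

\begin{proof}
We average first over the outcomes, then over $L$, and finally over $R$.

Fix $R$ and $j\ne k$. Given $L$, the mean of $x_jx_k$ is $2\Cov(b_j,b_k)$. By \eqref{eq:wick} and \eqref{eq:out}, this is a quadratic polynomial in $L$. Multiply it by $L_{[jk]}$ and average. Since $L$ and $-L$ have the same law, only the cross term of the polynomial contributes. With $X\coloneqq JJ'J^\T$, we get
\begin{equation}
\E[Y_{[jk]}\mid R]=-\frac{cs}2\,\E_L\big[\ip{X_{[jk]}}{(WLW^\T)_{[jk]}}\,L_{[jk]}\big].
\end{equation}
The inner product equals $\ip{W^\T\Pi_jX\Pi_kW}L$, where $\Pi_j$ projects onto the two coordinates of mode $j$. So \eqref{eq:Lcov} gives the exact formula
\begin{equation}\label{eq:exact}
\E[Y_{[jk]}\mid R]=-\frac{cs}{4n}\Big((W_{[jj]})^\T X_{[jk]}W_{[kk]}-(W_{[kj]})^\T(X_{[jk]})^\T W_{[jk]}\Big)^-.
\end{equation}
The diagonal blocks of $W$ are contractions within $r$ of the identity, and its other blocks have norm at most $r$. Hence the matrix in parentheses differs from $X_{[jk]}$ by at most $3r\|X_{[jk]}\|_F$ in Frobenius norm. Moreover, $\sum_{j\ne k}\|X_{[jk]}\|_F^2\le\|J'-J\|_F^2\le4\ell^2$ and $X^-=-(J')^-$. The diagonal blocks of $Y$ and $(J')^-$ vanish. Summing over the blocks,
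\begin{equation}\label{eq:b1}
\Big\|\frac{4n}{cs}\E[Y\mid R]-(J')^-\Big\|_F\le6r\ell.
\end{equation}

Next we linearize $J'=e^BJe^{-B}$. By Taylor's theorem,
\begin{equation}
\|J'-J-[B,J]\|_F\le\tfrac12\|[B,[B,J]]\|_F\le2r\ell.
\end{equation}
We have $J^-=0$, and $[B,J]=2B^-J$ anticommutes with $J$. Thus $\|(J')^--2B^-J\|_F\le2r\ell$. Together with \eqref{eq:b1}, this gives
\begin{equation}\label{eq:b2}
\Big\|\frac{2n}{cs}\E[Y\mid R]\,J^\T-B^-\Big\|_F\le4r\ell.
\end{equation}

Finally, $R^\T B^-R=\frac12(A-KAK^\T)$ with $K=R^\T JR$. By \eqref{eq:twirl}, its mean is $\frac12(1-\frac1{d-1})A=\beta A$. Conjugate \eqref{eq:b2} by $R^\T$, average over $R$, and divide by $\beta\ge\frac13$.
\end{proof}

\begin{lemma}[Variance]\label{lem:var}
Under \eqref{eq:promise}, $\E\|\widehat A\|_F^2\le864\,n^2(1+\ell^2)$.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:L}, $\|Y\|_F^2\le(|b|+|b'|)^2/n$. Hence
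\begin{equation}\label{eq:v1}
\E\|\widehat A\|_F^2\le\frac{4n}{\beta^2c^2s^2}\cdot4\,\E[|b|^2]\le\frac{288\,n^2}{\ell^2}\,\E[|b|^2].
\end{equation}
It remains to show that few particles are seen. Condition on $R$ and $L$, and let $\mu$ be the mean of $|b|$. By \eqref{eq:wick}, \eqref{eq:out}, and $\ip JL=0$,
\begin{equation}
4\mu=d(1-c)+\frac c2\|J'-J\|_F^2-s\ip{W^\T JW-J}L.
\end{equation}
Each term is at most $2\ell^2$. For the first, use $1-c\le s^2$. For the third, use $\|W^\T JW-J\|_F\le2\ell$ and $\|L\|_F\le\sqrt n$. So $\mu\le\frac32\ell^2$.

By \eqref{eq:wick}, $\Cov(b_j,b_k)\le\frac18\|\Gamma^-_{[jk]}\|_F^2$ for $j\ne k$. Also
\begin{equation}
\|\Gamma^-\|_F^2\le\|\Gamma-J\|_F^2\le2d-2\ip J\Gamma=8\mu.
\end{equation}
The variance of $|b|$ is therefore at most $\mu+\frac18\|\Gamma^-\|_F^2\le2\mu$. We conclude that $\E[|b|^2]\le\mu^2+2\mu\le3\ell^2(1+\ell^2)$, which we insert into \eqref{eq:v1}.
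\end{proof}

\begin{corollary}\label{cor:pair}
Under \eqref{eq:promise}, the mean $\overline A$ of $N=\lceil17280\,n^2/r^4\rceil$ outputs of Algorithm~\ref{alg:pair} obeys $\|\overline A-A\|_F\le13r\ell$ with probability at least $\frac9{10}$. In particular, $\ell=r$ gives a base algorithm for the Frobenius norm with radius $r$ and cost $\O(n^2)$.
\end{corollary}

\begin{proof}
Since $1+\ell^2\le2\ell^2/r^2$, Lemma~\ref{lem:var} gives $\E\|\overline A-\E\widehat A\|_F^2\le r^2\ell^2/10$. Apply Markov's inequality and Lemma~\ref{lem:bias}. For the last statement, $\|A\|_F\le r$ implies \eqref{eq:promise} with $\ell=r$, and $13r\le\frac1{12}$.
\end{proof}

\subsection{From operator norm to Frobenius norm}

The bootstrap must start at constant Frobenius error. We get there by iterating Corollary~\ref{cor:pair}, with a projection in each round that keeps the operator-norm error small.

\begin{lemma}\label{lem:warm}
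Given $V_0\in\SO(d)$ with $\|V_0-Q\|\le r/8$, one can find $V\in\SO(d)$ with $\|V-Q\|_F\le r/2$, except with probability $\delta$, using $\O(n^2\log(n)\log(n/\delta))$ queries.
\end{lemma}

\begin{proof}
Let $\mathcal C\coloneqq\{X:\|X-V_0\|\le r/8\}$. This convex set contains $Q$. The nearest point of $\mathcal C$ to a matrix $X$ in Frobenius norm is found by truncating the singular values of $X-V_0$ at $r/8$. Let $\ell_t\coloneqq2^{-t}r\sqrt d$. We construct $V_t\in\SO(d)$ such that
\begin{equation}\label{eq:inv}
\|V_t-Q\|\le r/2\qquad\text{and}\qquad\|V_t-Q\|_F\le\ell_t/2,
\end{equation}
and we stop as soon as $\ell_t\le r$. The bounds hold for $t=0$.

Suppose they hold for some $t$ with $\ell_t>r$. By Claim~\ref{claim:la}, $A_t\coloneqq\log(V_t^\T Q)$ satisfies \eqref{eq:promise} with $\ell=\ell_t$. Apply Corollary~\ref{cor:pair} and Claim~\ref{claim:median} to $\Phi(V_t^\T)\Phi(Q)$. Except with probability $\delta/d$, the result $\widehat A_t$ obeys $\|V_te^{\widehat A_t}-Q\|_F\le39r\ell_t$.

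Let $X$ be the nearest point of $\mathcal C$ to $V_te^{\widehat A_t}$. Projection onto a convex set is nonexpansive, so $\|X-Q\|_F\le39r\ell_t$. Since $X$ and $Q$ both lie in $\mathcal C$, we also have $\|X-Q\|\le r/4$. Set $V_{t+1}\coloneqq\pol(X)$, which at most doubles both errors. As $78r\le\frac14$, this proves \eqref{eq:inv} for $t+1$. There are $\lceil\log_2\sqrt d\,\rceil\le d$ rounds, each with $\O(n^2\log(n/\delta))$ queries.
\end{proof}

\subsection{Applying the bootstrap}

\begin{theorem}[Theorem~\ref{thm:one_intro}]\label{thm:one}
There is an algorithm that makes $\O(n^{5/2}\log(1/\delta)/\eps)$ queries and outputs $V$ with $\dd(\Phi(V),\Phi(Q))\le\eps$, with probability at least $1-\delta$. Each experiment uses a Fock input, $\O(n^{5/2}/\eps)$ elementary FLO gates, at most one ancillary mode, and a readout of occupation numbers. The classical time is $\poly(n,\log(1/\eps),\log(1/\delta))$.
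\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:coarse}, then the procedure of Lemma~\ref{lem:warm}, and then Algorithm~\ref{alg:boot} with the base algorithm of Corollary~\ref{cor:pair} and $\zeta=\eps/\sqrt n$. Allow each stage failure probability $\delta/3$. The output obeys $\|V-Q\|_F\le\eps/\sqrt n$, so Claim~\ref{claim:stab} bounds the diamond distance. The number of queries is
\begin{equation}
\O\big(n^2\log(n)\log(n/\delta)\big)+\O\big(n^2\log(1/\delta)/\zeta\big)=\O\big(n^{5/2}\log(1/\delta)/\eps\big).
\end{equation}
An experiment contains $\O(1/\zeta)$ known FLOs of $\O(n^2)$ gates each. Only the loop of Algorithm~\ref{alg:coarse} uses the ancilla. The number of experiments is $\poly(n,\log(1/\eps),\log(1/\delta))$, and all postprocessing is linear algebra in dimension at most $d^2$.
\end{proof}

\begin{remark}[Passive outputs and ancilla-free learning]\label{rem:variants}
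If $Q$ is passive, the output of either theorem can be replaced by $\pol(\frac12(V+JVJ^\T))$. This matrix commutes with $J$ and has at most twice the error, which the factor $\frac12$ in Claim~\ref{claim:stab} absorbs.

If we skip the loop of Algorithm~\ref{alg:coarse}, no ancilla is used. The matrices $Q$ and $-Q$ act identically on covariance matrices, so the remaining stages learn $zQ$ for an unknown sign $z$. Since $\Phi(-\I)$ is the parity operator up to phase, the result is accurate to $\eps$ on every input of definite parity.
\end{remark}

\begin{thebibliography}{HLSZY26}
\small
\bibitem[ACGN23]{ACGN23} J. van Apeldoorn, A. Cornelissen, A. Gily\'en, and G. Nannicini. Quantum tomography using state-preparation unitaries. SODA 2023.
\bibitem[AK65]{AK65} E. Arthurs and J. L. Kelly. On the simultaneous measurement of a pair of conjugate observables. \emph{Bell Syst. Tech. J.} 44 (1965).
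\bibitem[AR19]{AR19} S. Aaronson and G. N. Rothblum. Gentle measurement of quantum states and differential privacy. STOC 2019.
\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi, and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[BMEL25]{BMEL25} L. Bittel, A. A. Mele, J. Eisert, and L. Leone. Optimal trace-distance bounds for free-fermionic states: Testing and improved tomography. arXiv:2409.17953.
\bibitem[BMQ22]{BMQ22} J. Bavaresco, M. Murao, and M. T. Quintino. Unitary channel discrimination beyond group structures: Advantages of sequential and indefinite-causal-order strategies. \emph{J. Math. Phys.} 63 (2022).
\bibitem[Bra05]{Bra05} S. Bravyi. Lagrangian representation for fermionic linear optics. \emph{Quantum Inf. Comput.} 5 (2005).
\bibitem[CFG+26]{CFG26} S. Chen, M. Fanizza, F. Girardi, L. Lami, F. A. Mele, M. Walter, and F. Witteveen. Optimal tomography of bosonic and fermionic Gaussian states. arXiv:2607.11847.
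\bibitem[CZ26]{CZ26} A. Christensen and A. Zhao. Learning fermionic linear optics with Heisenberg scaling and physical operations. arXiv:2602.05058.
\bibitem[HKOT23]{HKOT23} J. Haah, R. Kothari, R. O'Donnell, and E. Tang. Query-optimal estimation of unitary channels in diamond distance. FOCS 2023.
\bibitem[HLSZY26]{HLSZY26} E. He, Z. Li, N. Scully, S. Zhou, and Y. Yang. Query-optimal unitary channel tomography in diamond distance with parallel access. arXiv:2609.33671.
\bibitem[HLY26]{HLY26} E. He, Z. Li, and Y. Yang. Query-optimal unitary channel tomography in diamond distance with parallel access. arXiv:2609.38145.
\bibitem[HWM+22]{HWM22} W. J. Huggins, K. Wan, J. McClean, T. E. O'Brien, N. Wiebe, and R. Babbush. Nearly optimal quantum algorithm for estimating multiple expectation values. \emph{Phys. Rev. Lett.} 129 (2022).
\bibitem[Jor05]{Jor05} S. P. Jordan. Fast quantum algorithm for numerical gradient estimation. \emph{Phys. Rev. Lett.} 95 (2005).
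\bibitem[Low22]{Low22} G. H. Low. Classical shadows of fermions with particle number symmetry. arXiv:2208.08964.
\bibitem[ODMZ22]{ODMZ22} M. Oszmaniec, N. Dangniam, M. E. S. Morales, and Z. Zimbor\'as. Fermion sampling: A robust quantum computational advantage scheme using fermionic linear optics and magic input states. \emph{PRX Quantum} 3, 020328 (2022).
\bibitem[OM26]{OM26} The One and the Many: Polynomial-Time Shadow Tomography. arXiv:2612.32995.
\bibitem[QFT26]{QFT26} Quantum Fourier Transforms over Unitary Groups. arXiv:2612.37677.
\bibitem[Rub26]{Rub26} R. Rubin. Sample complexity of learning fermionic and bosonic Gaussian states with single-copy and entangled measurements. arXiv:2611.13428.
\bibitem[Sin25]{Sin25} P. Sinha. Dimension independent and computationally efficient shadow tomography. STOC 2025.
\bibitem[Tro12]{Tro12} J. A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12 (2012).
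\bibitem[Ver18]{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[WHLB23]{WHLB23} K. Wan, W. J. Huggins, J. Lee, and R. Babbush. Matchgate shadows for fermionic quantum simulation. \emph{Commun. Math. Phys.} 404 (2023).
\bibitem[WVGL26]{WVGL26} M. West, V. Visnevskyi, D. Grinko, and M. Larocca. Efficient pretty good measurements. arXiv:2612.07952.
\bibitem[WW25]{WW25} M. Walter and F. Witteveen. A random purification channel for arbitrary symmetries with applications to fermions and bosons. Preprint, 2025.
\bibitem[ZRM21]{ZRM21} A. Zhao, N. C. Rubin, and A. Miyake. Fermionic partial tomography via classical shadows. \emph{Phys. Rev. Lett.} 127 (2021).
\end{thebibliography}

\appendix

\section{A matching lower bound}\label{sec:lower}

We include a proof that Theorem~\ref{thm:opt} is optimal, so that this claim is self-contained. It uses dimension counting of the kind found in \cite{BMQ22}.

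\begin{proposition}
Let $\eps\le\frac14$. Suppose an algorithm makes $T$ queries and learns every passive FLO to diamond distance $\eps$ with probability at least $\frac23$. Then $T\ge n^2/(103\eps)-n$. The algorithm may be adaptive and may use any amount of quantum memory.
\end{proposition}

\begin{proof}
The passive FLO associated with $U\in\mathrm U(n)$ is $\Lambda(U)\coloneqq\bigoplus_k\wedge^kU$, whose entries are minors of $U$. Defer all measurements. Then every amplitude of the final state lies in the space $\mathcal P$ of functions on $\mathrm U(n)$ that are polynomials of degree at most $nT$ in the entries of $U$. Its dimension is
\begin{equation}
D\le\binom{nT+n^2}{n^2}\le\Big(\frac{e(T+n)}n\Big)^{n^2}.
\end{equation}
The space $\mathcal P$ is invariant under left translation. For a basis $(F_i)$ that is orthonormal under Haar measure, $\sum_i|F_i(U)|^2$ is therefore constant, and equal to $D$. By Cauchy--Schwarz, $|F(U)|^2\le D\int|F|^2$ for every $F\in\mathcal P$. So the law of the output on any input $U$ is at most $D$ times its Haar average.

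Now draw $U$ from Haar measure. The inputs for which a fixed output is correct are within $2\eps$ of each other. Hence the success probability is at most $Dv$, where $v$ is the Haar measure of $\{U:\dd(\Lambda(U),\I)\le2\eps\}$.

Let $U$ lie in this set and have eigenphases $\theta_j\in(-\pi,\pi]$. Every subset sum $\theta$ of these phases is an eigenphase of $\Lambda(U)$. An equal superposition of its eigenvector and the vacuum shows that $|\sin(\theta/2)|\le2\eps$. So $\theta$ is within $\alpha\coloneqq2\arcsin(2\eps)\le\pi/3$ of $2\pi\mathbb Z$. Adding one phase at a time, we see that every subset sum lies in $[-\alpha,\alpha]$. Hence $\sum_j|\theta_j|\le2\alpha\le\varrho\coloneqq4\pi\eps$.

By the inequality of arithmetic and geometric means,
\begin{equation}
\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2\le\prod_{j<k}(|\theta_j|+|\theta_k|)^2\le(2\varrho/n)^{n(n-1)}.
\end{equation}
The $\ell_1$ ball of radius $\varrho$ has volume $(2\varrho)^n/n!\le(2e\varrho/n)^n$. The Weyl integration formula now gives
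\begin{equation}
v\le\frac{(2\varrho/n)^{n(n-1)}(2e\varrho/n)^n}{n!\,(2\pi)^n}\le\Big(\frac{8\pi\eps}n\Big)^{n^2}.
\end{equation}
Thus $Dv\ge\frac23$ forces $8\pi e\,\eps(T+n)/n^2\ge\frac23$. The claim follows because $12\pi e<103$.
\end{proof}

\end{document}
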